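\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{.--}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\numero}{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem}\hspace{1em}}

\title{The module $\D f^s$ and Euler vector fields\\ with isolated zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

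\begin{abstract}
We give a short proof of the theorem of Calder\'on-Moreno and
Narv\'aez-Macarro that Spencer complexes resolve $\D f^s$ and
$\D[s]f^s/\D[s]f^{s+1}$ when $f$ defines a locally quasi-homogeneous
free divisor. It rests on one dimension count, which needs only that
each point of the divisor is an isolated zero of an Euler vector field.
\end{abstract}

\section*{Introduction}

This note concerns the module generated by $f^s$ over the ring $\D$ of
germs of holomorphic differential operators at $0\in\CC^n$. Its purpose
is to simplify the proof of the following theorem of Calder\'on-Moreno
and Narv\'aez-Macarro \cite[cor.~5.8, th.~5.9]{CN} (see theorems
\ref{first} and \ref{second} below).

\medskip\noindent
{\bf (A)} Suppose that the reduced germ $f$ defines a locally
quasi-homogeneous free divisor $D$. Choose any basis
$\delta_1,\dots,\delta_{n-1}$ of the vector fields that kill $f$. Then:
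\begin{enumerate}
\item $\Ann_\D f^s=\D\delta_1+\dots+\D\delta_{n-1}$.
\item The Spencer complex of $\delta_1,\dots,\delta_{n-1}$ is a free
resolution of $\D f^s$, and that of $f,\delta_1,\dots,\delta_{n-1}$ is a
free resolution of $\D[s]f^s/\D[s]f^{s+1}$.
\end{enumerate}
We also recover the two companion results \cite[ths.~4.3, 5.6]{CN}: the
divisor $D$ is Koszul free, and its jacobian ideal is of linear type (see
theorem \ref{kernel}).

\medskip
The proof in \cite{CN} makes three inductions on $n$, each of which
splits off a smooth factor of $D$ away from the origin. It also uses local
cohomology and the equations of the Rees algebra of a regular sequence.
Walther \cite{W} extended the first part of (A) to tame, Saito-holonomic,
strongly Euler-homogeneous divisors by means of the Liouville complex.

The shortest route to (A) that we can assemble from the later literature
is the following. The logarithmic stratification of $D$ is locally finite
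\cite[\S1]{BS}. Hence $D$ is Koszul free \cite[th.~7.4]{GMNS}. Being also
strongly Euler-homogeneous, it is strongly Koszul; this is part of
\cite[th.~4.7]{N}, and can be seen by comparing the rank loci of two Saito
matrices \cite[\S\S3--4]{dV}. Hence its jacobian ideal is of linear type
\cite[prop.~1.11]{N}. One then determines the annihilator and filters the
two Spencer complexes as in \cite{CN}.

We replace the first three links of this chain, which contain all of its
geometry, by a direct proof of the following statement (see proposition
\ref{count}).

\medskip\noindent
{\bf (B)} If each point of $D$ is an isolated zero of a local vector field
$E$ with $E(f)=f$, then the common zeros of $f$ and of the symbols
$\sigma(\delta_i)$ form a set of dimension at most $n$.

\medskip
The reason is that where the $\delta_i$ have rank $r$, such an $E$ has $r$
coordinates with respect to them, and these $r$ functions cut out a single
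fibre, of dimension $n-r$. No induction on $n$, product decomposition,
logarithmic stratification or local cohomology is involved. After (B), one
polynomial identity gives the linear type property and Koszul freeness,
and one filtration gives the annihilator together with the first
resolution. The second resolution is a mapping cone over the first.

\medskip
Sections 1 and 2 contain the definitions, the four textbook facts that we
use, and three short computations. We prove (B) in section 3 and (A) in
section 4. Section 5, on which the proof does not depend, shows that the
hypothesis on isolated zeros is necessary for the linear type property.

\medskip
Several ideas are borrowed. The closest precedent for (B) is the argument
of Bath and Saito \cite[\S1]{BS}, who obtain the local finiteness above by
examining the weighted Euler field at a smooth point of a rank locus. The
role of the regular sequence $f,\sigma(\delta_1),\dots,\sigma(\delta_{n-1})$
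was brought out by Torrelli \cite[cor.~1.8]{T}, Granger and Schulze
\cite{GS} and Narv\'aez-Macarro \cite{N}, and the cancellation of a power
of $f$ in theorem \ref{kernel} is that of \cite[prop.~1.11]{N}; for
symmetric algebras in general, compare \cite{H}. Filtering a Spencer complex
to obtain a Koszul complex is the method of \cite{C,CN}. Our contribution is
the proof of (B) from isolated zeros alone, and the shorter deduction of (A).

\section{Free divisors and Euler vector fields}

\numero Throughout, $X$ is an open neighborhood of $0$ in $\CC^n$, which we
shrink when needed, and $f$ is a reduced equation on $X$ of a divisor $D$
through $0$. We put $f_i=\partial_i(f)$ and $\hol=\hol_{X,0}$. The order
filtration $F_\bullet\D$ has graded ring $G=\hol[\xi_1,\dots,\xi_n]$. A
vector field $\delta=\sum a_j\partial_j$ has symbol
$\sigma(\delta)=\sum a_j\xi_j$, and its value at $x$ is written
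$\delta|_x\in\CC^n$. Inside the module of germs of vector fields at $0$ we
consider
$$\Der(\log f)=\{\delta\mid\delta(f)\in\hol f\},\qquad
\Theta_f=\{\delta\mid\delta(f)=0\}.$$
An {\em Euler field} is a vector field $E$, on an open subset of $X$, such
that $E(f)=f$.

\begin{definition}
(\cite{S,C,CN}) The divisor $D$ is {\em free} at $0$ if $\Der(\log f)$ is a
free $\hol$-module, necessarily of rank $n$. It is {\em Koszul free} at $0$
if moreover the symbols of some basis are a regular sequence in $G$. It is
{\em locally quasi-homogeneous} if each $q\in D$ is the center of
coordinates in which $D$ has a reduced equation that is weighted
homogeneous for strictly positive weights.
\end{definition}

Quasi-homogeneity will be used only through the next lemma.

\begin{lemma}\label{euler}
A locally quasi-homogeneous divisor has the following property:
\begin{center}
(Z)\quad each $q\in D$ is an isolated zero of an Euler field $E_q$ defined
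near $q$.
\end{center}
\end{lemma}

\begin{proof}
In suitable coordinates $z$ centered at $q$ we have $f=uh$, where $u$ is a
unit and $\chi(h)=h$ for some $\chi=\sum w_iz_i\partial_{z_i}$ with all
$w_i>0$. Then $\chi(f)=vf$ with $v=1+\chi(u)/u$. As $v(q)=1$, we can take
$E_q=\chi/v$.
\end{proof}

\numero\label{facts} These are the results that the proof of (A) takes for
granted.
\begin{enumerate}
\item[(i)] Relations among finitely many holomorphic functions that
generate all relations at one point do so at all nearby points (Oka's
theorem, \cite[ch.~2]{GR}).
\item[(ii)] The dimension of an analytic set is the largest dimension of a
locally closed complex submanifold contained in it. If $r$ holomorphic
functions on a connected manifold of dimension $d$ have a common zero, their
zero set has dimension at least $d-r$ \cite[ch.~5]{GR}.
\item[(iii)] If $r$ convergent power series in $m$ variables vanish at the
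origin and define a germ of dimension at most $m-r$, they form a regular
sequence (the Cohen--Macaulay property, \cite[ths.~17.4, 17.8]{M}).
\item[(iv)] The Koszul complex of a regular sequence has no homology in
positive degrees \cite[th.~16.5]{M}.
\end{enumerate}

\numero\label{setting} {\em From here to the end of section 4 we assume only
that $D$ is free at $0$ and satisfies} (Z). Put $E=E_0$. Subtracting
$(\delta(f)/f)E$ from a logarithmic field $\delta$ shows that
$$\Der(\log f)=\Theta_f\oplus\hol E.$$
Since $\hol$ is local, $\Theta_f$ is free of rank $n-1$. We fix any basis
$\delta_1,\dots,\delta_{n-1}$ and write
$$\sigma_i=\sigma(\delta_i),\qquad I=(\sigma_1,\dots,\sigma_{n-1})\subset G.$$
The fields killing $f$ are the relations among the $f_i$. By
\ref{facts}~(i) we may therefore assume that the $\delta_i$ are defined on
$X$ and generate the germs of such fields at every point of $X$.

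\section{The module $\D f^s$ and its Spencer complex}

Let $N=\hol[f^{-1},s]f^s$, with the usual $\D[s]$-module structure
\begin{equation}\label{action}
\partial_i(af^s)=\bigl(\partial_i(a)+s\,af_i/f\bigr)f^s .
\end{equation}
Both $\Theta_f$ and $\Xi_f=\Theta_f\oplus\hol f$ are free $\hol$-submodules
of $F_1\D$, closed under commutators.

\begin{definition}\label{spencer}
(cf.~\cite[\S5]{CN}) For $A=\Theta_f$ or $A=\Xi_f$, the {\em Spencer complex}
$\Sp(A)$ has the free left $\D$-modules $\Sp_k(A)=\D\otimes_\hol\bigwedge^kA$
as terms, and differential
\begin{align*}
\varepsilon(P\otimes\lambda_1\wedge\dots\wedge\lambda_k)
={}&\sum_i(-1)^{i-1}P\lambda_i\otimes
\lambda_1\wedge\cdots\widehat{\lambda_i}\cdots\wedge\lambda_k\\
&+\sum_{i<j}(-1)^{i+j}P\otimes[\lambda_i,\lambda_j]\wedge\lambda_1\wedge
\cdots\widehat{\lambda_i}\cdots\widehat{\lambda_j}\cdots\wedge\lambda_k .
\end{align*}
\end{definition}

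Since $\Theta_f$ kills $f^s$, the map $P\mapsto Pf^s$ extends
$\Sp(\Theta_f)$ to a complex
\begin{equation}\label{aug}
0\to\Sp_{n-1}(\Theta_f)\to\dots\to\Sp_0(\Theta_f)=\D\to N .
\end{equation}
We filter its terms by
$F_d\Sp_k(\Theta_f)=F_{d-k}\D\otimes\bigwedge^k\Theta_f$ and, on $N$, by the
degree in $s$.

\begin{lemma}\label{graded}
The maps in (\ref{aug}) respect these filtrations. The graded complex is the
Koszul complex of $\sigma_1,\dots,\sigma_{n-1}$ over $G$, followed by the
morphism of graded $\hol$-algebras
$$\varphi:G\to\hol[f^{-1},s],\qquad \xi_i\mapsto sf_i/f .$$
\end{lemma}

\begin{proof}
The first sum in $\varepsilon$ preserves $F_d$ and induces the Koszul
differential. The second sends $F_d$ into $F_{d-1}$. By (\ref{action}),
$\partial_i$ sends $F_dN$ into $F_{d+1}N$ and acts on the graded module as
multiplication by $sf_i/f$.
\end{proof}

\begin{lemma}\label{identity}
If $g\in\ker\varphi$ is homogeneous of degree $d$, then $f^dg\in I$.
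\end{lemma}

\begin{proof}
The hypothesis says that $g(f_1,\dots,f_n)=0$. The field $f\partial_i-f_iE$
kills $f$, so $f\xi_i\equiv f_i\,\sigma(E)$ modulo $I$. Therefore
\[
f^dg=g(f\xi_1,\dots,f\xi_n)\equiv\sigma(E)^d\,g(f_1,\dots,f_n)=0\pmod I .
\qedhere
\]
\end{proof}

\section{Isolated zeros give a regular sequence}

For $x\in D$, let $L_x\subset\CC^n$ be the span of the vectors
$\delta_i|_x$. The equations $\sigma_1=\dots=\sigma_{n-1}=f=0$ define in
$X\times\CC^n$ the analytic set
$$V=\{(x,\xi)\mid x\in D,\ \xi\in L_x^\perp\},$$
where $L_x^\perp$ is the space of covectors vanishing on $L_x$.

\begin{proposition}\label{count}
We have $\dim V\le n$.
\end{proposition}

\begin{proof}
Let $W\subset V$ be a nonempty, connected, locally closed submanifold.
Choose $(q,\eta)\in W$ with $r=\dim L_q$ as large as possible, and number the
$\delta_i$ so that $\delta_1|_q,\dots,\delta_r|_q$ are independent. Shrink
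$W$ around $(q,\eta)$ so that, for every $(x,\xi)\in W$:
\begin{enumerate}
\item[a)] $E_q$ is defined near $x$, and $E_q|_x=0$ only if $x=q$;
\item[b)] $\delta_1|_x,\dots,\delta_r|_x$ are independent, and hence a basis
of $L_x$ by the choice of $r$.
\end{enumerate}
For such $x$, the field $E_q-E_x$ kills $f$ near $x$, so its value at $x$
lies in $L_x$. But $E_x$ vanishes at $x$. Thus
$$E_q|_x=a_1\,\delta_1|_x+\dots+a_r\,\delta_r|_x ,$$
with coefficients $a_i$ that are holomorphic on $W$ by Cramer's rule. These
$r$ functions vanish at $(q,\eta)$. By a), all their common zeros lie in
$\{q\}\times L_q^\perp$, which has dimension $n-r$. So \ref{facts}~(ii) gives
$\dim W-r\le n-r$. As $W$ was arbitrary, $\dim V\le n$.
\end{proof}

In the terminology of \cite{GS,N}, the next statement says that $D$ is
strongly Koszul.

\begin{theorem}\label{regular}
The sequence $\sigma_1,\dots,\sigma_{n-1},f$ is regular in $G$. In
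particular, its Koszul complex has no homology in positive degrees.
\end{theorem}

\begin{proof}
By proposition \ref{count} and \ref{facts}~(iii), these $n$ elements form a
regular sequence in the ring $R=\CC\{x,\xi\}$ in $2n$ variables. They are
homogeneous in $\xi$. Every homogeneous ideal $J\subset G$ satisfies
$JR\cap G=J$, as one sees by comparing terms of equal degree in $\xi$. So
$G/J$ embeds in $R/JR$, and the sequence is regular in $G$ too.
\end{proof}

\section{Resolutions for locally quasi-homogeneous free divisors}

We keep the assumptions of \ref{setting}. By lemma \ref{euler}, a locally
quasi-homogeneous free divisor satisfies them with any of its points as
origin. Recall that an ideal is {\em of linear type} if the natural map from
its symmetric algebra onto its Rees algebra is injective.

\begin{theorem}\label{kernel}
We have $\ker\varphi=I$. Consequently the jacobian ideal
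$J_f=(f_1,\dots,f_n)$ is of linear type, the Koszul complex of
$\sigma_1,\dots,\sigma_{n-1}$ resolves its Rees algebra, and $D$ is Koszul
free at $0$.
\end{theorem}

\begin{proof}
The homogeneous ideal $\ker\varphi$ contains $I$, because $\delta_i(f)=0$.
By theorem \ref{regular}, $f$ is not a zero divisor modulo $I$, so lemma
\ref{identity} gives the opposite inclusion.

Since $J_f\simeq\hol^n/\Theta_f$, we have $\Sym(J_f)=G/I$, while the image of
$\varphi$ is the Rees algebra $\hol[f_1t,\dots,f_nt]$ with $t=s/f$. With
theorem \ref{regular} and \ref{facts}~(iv), this proves the assertions on
$J_f$. Finally, $G/I$ is a domain, and $\sigma(E)\notin I$ because
$\varphi(\sigma(E))=s$. Hence $\sigma_1,\dots,\sigma_{n-1},\sigma(E)$ is
regular.
\end{proof}

\begin{theorem}\label{first}
The complex $\Sp(\Theta_f)$ is a free resolution of $\D f^s$. In particular
$\delta_1,\dots,\delta_{n-1}$ generate $\Ann_\D f^s$, and together with $E-s$
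they generate $\Ann_{\D[s]}f^s$.
\end{theorem}

\begin{proof}
The graded complex described in lemma \ref{graded} is exact in positive
degrees by theorem \ref{regular} and \ref{facts}~(iv), and at $G$ by theorem
\ref{kernel}. So, for every $k\ge0$, a cycle of (\ref{aug}) in $F_d\Sp_k$
differs by a boundary from a cycle in $F_{d-1}\Sp_k$. Since $F_{-1}\Sp_k=0$,
every such cycle is a boundary. Thus $\Sp(\Theta_f)$ resolves the image
$\D f^s$ of $\D\to N$, and exactness at $\D$ reads
$\Ann_\D f^s=\sum\D\delta_i$.

For the last assertion, note that $E-s$ kills $f^s$ and that
$\sum P_js^j\equiv\sum P_jE^j$ modulo $\D[s](E-s)$ for all $P_j\in\D$.
\end{proof}

\begin{theorem}\label{second}
The complex $\Sp(\Xi_f)$ is a free resolution of the $\D$-module
$\D[s]f^s/\D[s]f^{s+1}$. In particular $f,\delta_1,\dots,\delta_{n-1}$
generate the annihilator in $\D$ of the class of $f^s$.
\end{theorem}

\begin{proof}
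As $f$ commutes with $\Theta_f$, the formula
$\rho(P\otimes\omega)=Pf\otimes\omega$ defines an endomorphism of the complex
$\Sp(\Theta_f)$. Write $\mathbf f$ for $f$ viewed as a basis element of
$\Xi_f$. Then
$\Sp_k(\Xi_f)=\Sp_k(\Theta_f)\oplus\mathbf f\wedge\Sp_{k-1}(\Theta_f)$, and
definition \ref{spencer} gives
$$\varepsilon(a+\mathbf f\wedge b)
=\varepsilon(a)+\rho(b)-\mathbf f\wedge\varepsilon(b).$$
So $\Sp(\Xi_f)$ is the mapping cone of $\rho$.

By theorem \ref{first}, the only homology of $\Sp(\Theta_f)$ is $\D f^s$, on
which $\rho$ induces $Pf^s\mapsto Pf^{s+1}$. This map is injective, being a
restriction of the $\D$-linear bijection $a(s)f^s\mapsto a(s+1)f^{s+1}$ of
$N$. The cone therefore resolves its cokernel $\D f^s/\D f^{s+1}$. Lastly
$\D f^s=\D[s]f^s$ and $\D f^{s+1}=\D[s]f^{s+1}$, since $sf^s=Ef^s$ and
$sf^{s+1}=(E-1)f^{s+1}$.
\end{proof}

This completes the proof of (A).

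\section{An example, a converse and a question}

\begin{example}
The word ``isolated'' cannot be removed from (Z). Consider the free divisor
$f=xy(x+y)(x+yz)$ of \cite{C}. The Euler field $(x\partial_x+y\partial_y)/4$
vanishes on the $z$-axis, and off that axis $D$ has normal crossings. So
every point of $D$ is a zero of an Euler field. However, a basis of
$\Theta_f$ vanishes on the whole axis, so that $\dim V\ge4$, and $\Theta_f$
does not generate $\Ann_\D f^s$ \cite[examples 6.2, 6.4]{CN}.
\end{example}

In fact, theorem \ref{kernel} has a converse.

\begin{proposition}\label{converse}
If $D$ is free and the ideal $(f,f_1,\dots,f_n)$ is of linear type at every
point of $D$, then (Z) holds.
\end{proposition}

\begin{proof}
Take the given point of $D$ as origin. By \cite[1.9, 1.11, 1.12]{N}, the
hypothesis implies that some Euler field $E$ vanishes at $0$ and that, in the
notation of \ref{setting}, the sequence $\sigma_1,\dots,\sigma_{n-1},f$ is
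regular in $G$. It stays regular in the flat extension $\CC\{x,\xi\}$. As $V$
is conic, $\dim V\le n$ after shrinking $X$. Hence
$D_r=\{x\in D\mid\dim L_x=r\}$ has dimension at most $r$.

For $c\in\CC^m$, $m=n(n-1)$, the Euler field
$E^c=E+\sum_{i,j}c_{ij}x_j\delta_i$ vanishes at $0$, and all its zeros lie in
$D$. For a fixed $x\in D_r\setminus\{0\}$, the set of $c$ with $E^c|_x=0$ is
empty or an affine subspace of codimension $r$. So the analytic set
$\{(x,c)\mid x\neq0,\ E^c|_x=0\}$ has dimension at most $m$. It is a
countable union of manifolds, and by Sard's theorem its fibre over almost
every $c$ is countable. For such $c$ the zeros of $E^c$ form a countable
analytic set, so they are isolated.
\end{proof}

Narv\'aez-Macarro \cite[\S1]{N} points out the lack of an example of a free
divisor of linear jacobian type that is not locally quasi-homogeneous. By
theorem \ref{kernel} and proposition \ref{converse}, the existence of one
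amounts to the following question, which we leave open.

\begin{problem}
Is there a free divisor that satisfies (Z) and is not locally
quasi-homogeneous?
\end{problem}

\end{document}
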